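\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}

\title{Positive Recurrent Reflecting Brownian Motions with Divergent Fluid Paths in Dimensions Four and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semimartingale reflecting Brownian motion (SRBM) in the $d$-dimensional orthant is specified by a drift $\theta$, a nonsingular covariance matrix $\Sigma$ and a reflection matrix $R$. Dupuis and Williams showed that it is positive recurrent if all fluid paths of $(\theta,R)$ are attracted to the origin. The converse is true for $d\le3$, and Bramson showed that it is false for $d\ge6$.

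We show that the converse is false for every $d\ge4$ and every $\Sigma$. In $d=4$, we give a pair $(\theta,R)$ with a divergent linear fluid path for which the SRBM is positive recurrent exactly when $\Sigma$ satisfies a linear inequality. The inequality holds for $\Sigma=I$ and fails for other $\Sigma$, so positive recurrence is not determined by $(\theta,R)$. For $d\ge5$, we give an open set of pairs $(\theta,R)$ that have a nondegenerate divergent linear fluid path and are positive recurrent for all $\Sigma$.
\end{abstract}

\section{Introduction}

Semimartingale reflecting Brownian motions (SRBMs) are diffusions in the orthant $S=\RR^d_+$ that serve as heavy traffic models for queueing networks; see Williams \cite{W} for a survey. The SRBM with data $(\theta,\Sigma,R)$ is the continuous $S$-valued process satisfying
\begin{equation}\label{srbm}
Z(t)=Z(0)+B(t)+\theta t+RY(t),\qquad t\ge0.
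\end{equation}
Here $B(\cdot)$ is a driftless Brownian motion with $B(0)=0$ and covariance matrix $\Sigma$, which is always assumed to be nonsingular. Each $Y_i(\cdot)$ is adapted, continuous and nondecreasing, starts at $0$, and increases only when $Z_i(\cdot)=0$. Thus the $i$th column $R^i$ of $R$ is the direction of reflection on the face $S_i=\{z\in S:z_i=0\}$. The process exists from every initial state, and is unique in law, exactly when $R$ is \emph{completely-$S$}, meaning that each principal submatrix maps some nonnegative vector to a strictly positive one \cite{RW,TW}. It is \emph{positive recurrent} if, from each initial state, it reaches each neighborhood of the origin in finite expected time.

A \emph{fluid path} is a pair $(y,z)$ satisfying the same conditions as $(Y,Z)$, with $B$ deleted from (\ref{srbm}). It is \emph{attracted to the origin} if $z(t)\to0$ and \emph{divergent} if $|z(t)|\to\infty$, where $|z|=\sum_i|z_i|$. The \emph{linear} fluid paths $y(t)=ut$, $z(t)=vt$ correspond to the solutions of
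\begin{equation}\label{lcp}
u,v\ge0,\qquad v=\theta+Ru,\qquad u\cdot v=0.
\end{equation}
Such a path is divergent when $v\ne0$, and is called \emph{nondegenerate} when $u+v$ has no zero component. The basic link between the two models is the following.

\begin{thm}[Dupuis and Williams \cite{DW}]\label{thmDW}
If all fluid paths of $(\theta,R)$ are attracted to the origin, then the SRBM with data $(\theta,\Sigma,R)$ is positive recurrent.
\end{thm}

The converse of Theorem \ref{thmDW} holds for $d\le3$. For $d=3$ this is due to Bramson, Dai and Harrison \cite{BDH}, who completed the work of El Kharroubi, Ben Tahar and Yaacoubi \cite{EK1,EK2}; for $d=2$, see \cite{EK1}. In these dimensions, positive recurrence therefore does not depend on $\Sigma$. Bramson \cite{B1} (see also \cite{B2}) showed that the converse fails for $d\ge6$. His examples have $\theta=(-1,\ldots,-1)^T$, $\Sigma=I$ and a degenerate divergent linear fluid path. To our knowledge, the cases $d=4$ and $d=5$ have remained open.

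We settle both cases. In $d=4$, we take
\begin{equation}\label{data4}
\theta=\begin{bmatrix}-1\\2\\-2\\-1\end{bmatrix},\qquad
R=\begin{bmatrix}1&1&1&-4\\-2&1&-2&0\\2&0&1&0\\4&0&0&1\end{bmatrix},
\end{equation}
and set
\begin{equation}\label{kappa}
\kappa(\Sigma)=4\Sigma_{11}+8\Sigma_{12}+4\Sigma_{13}-4\Sigma_{23}-3\Sigma_{33}.
\end{equation}
The matrix $R$ is completely-$S$, since each principal submatrix maps the corresponding subvector of $(5,13,1,1)^T$ to a positive vector. Our main result is the following theorem.

\begin{thm}\label{thm4}
The pair $(\theta,R)$ in (\ref{data4}) has a divergent linear fluid path. The SRBM with data $(\theta,\Sigma,R)$ is positive recurrent if and only if $\kappa(\Sigma)>0$. In particular, it is positive recurrent for $\Sigma=I$, but not for $\Sigma=\operatorname{diag}(1,1,2,1)$.
\end{thm}

The divergent path is given by $u=(1,0,0,0)^T$ and $v=(0,0,0,3)^T$. The divergence is not caused by nonuniqueness of fluid paths: from each state with $z_2>0$, $z_3>2z_1$ and $z_4>z_1$, there is only one fluid path, and it eventually has velocity $v$.

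Like the path in \cite{B1}, this path is degenerate. With one more dimension, neither degeneracy nor a restriction on $\Sigma$ is needed. Let
\begin{equation}\label{data5}
\hat R=\begin{bmatrix}
12&20&1&29&50\\
20&12&1&50&29\\
19&19&18&27&27\\
32&1&6&71&1\\
1&32&6&1&71
\end{bmatrix}.
\end{equation}
(Dividing each column by its diagonal entry gives the usual normalization and does not change $Z(\cdot)$.) For $d\ge5$, let $\theta_0=(-1,\ldots,-1)^T$, and let $R_0$ be the block diagonal matrix with blocks $\hat R$ and $I_{d-5}$.

\begin{thm}\label{thm5}
For each $d\ge5$, there is a neighborhood of $(\theta_0,R_0)$ in $\RR^d\times\RR^{d\times d}$ on which $R$ is completely-$S$, the pair $(\theta,R)$ has a nondegenerate divergent linear fluid path, and the SRBM with data $(\theta,\Sigma,R)$ is positive recurrent for every $\Sigma$.
\end{thm}

Together, the two theorems determine when the converse of Theorem \ref{thmDW} holds.

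\begin{cor}\label{cor}
For each $d\ge4$ and each nonsingular $d\times d$ covariance matrix $\Sigma$, there is a positive recurrent SRBM with covariance $\Sigma$ that has a divergent linear fluid path. Hence the converse of Theorem \ref{thmDW} holds in dimension $d$ if and only if $d\le3$.
\end{cor}

We do not decide whether the conclusion of Theorem \ref{thm5} can hold for some open set in $d=4$, nor whether a four-dimensional example can have both $\theta=(-1,\ldots,-1)^T$ and $\Sigma=I$.

\subsection*{Sketch of positive recurrence}

The four-dimensional example is built on an idea from \cite{B1}. Some coordinates are constant along the divergent fluid path, so they fluctuate diffusively for the SRBM, and these fluctuations can end the divergent phase in finite expected time. Four such coordinates are used in \cite{B1}, where the finiteness comes from the Brownian pursuit theorem of Ratzkin and Treibergs \cite{RT}. We use two, and obtain the finiteness from negative correlation and oblique reflection.

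Set
\begin{equation}\label{xieta}
\xi(z)=z_2+2z_1,\qquad \eta(z)=z_3-2z_1.
\end{equation}
As long as only the first coordinate is reflecting, $Z_1$ stays small, $Z_4$ grows at rate $3$, and $(\xi(Z),\eta(Z))$ is a driftless planar Brownian motion in a region that is roughly a quadrant. Near the side $\xi=0$, it is reflected in the direction $(3,-2)$. Near the side $\eta=0$, reflection of $Z_3$ pushes $\eta$ further \emph{down}, which drives $Z_1$ away from $0$ and ends the growth of $Z_4$. The quadratic $\eta(4\xi+3\eta)$ vanishes on the second side, has zero derivative in the direction of reflection on the first side, and has drift $-\kappa(\Sigma)$. So the divergent phase should have finite mean length exactly when $\kappa(\Sigma)>0$. (Homogeneous test functions of this kind for a wedge go back to Varadhan and Williams \cite{VW}.) When the phase is over, the last three coordinates return to $0$, after which the entry $R_{14}=-4$ brings back the first.

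The five-dimensional example has a different mechanism. Its divergent path lies in the set $z_1=z_2=0$, which is repelling: reflection of $Z_1$ increases $Z_2-Z_1$, and reflection of $Z_2$ decreases it. A fluid path can balance the two reflections, whereas the SRBM falls to one side. In $d=3$, a repelling divergent path forces the existence of another divergent path that the SRBM does follow \cite{BDH}. In $d=5$, this can be avoided.

In both examples, we use a Lyapunov function that is the minimum of two smooth functions. The resulting concave corner only helps in It\^o's formula, but a fluid path may travel along the corner or, in $d=4$, not see the second order terms that make the function decrease. Section 2 gives the corresponding version of Foster's criterion. In Section 3, we state four propositions and deduce Theorem \ref{thm4} and Corollary \ref{cor}. The propositions are proved in Sections 4 and 5. Theorem \ref{thm5} is proved in Section 6, which depends only on Section 2.

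\section{It\^o's formula and Foster's criterion}

We use three facts about SRBMs. First, $Z(\cdot)$ is strong Markov, and $z\mapsto E_z[f(Z(t))]$ is continuous for bounded continuous $f$ (Taylor and Williams \cite{TW}). Second, by Reiman and Williams \cite{RW}, almost surely
\begin{equation}\label{corner}
\int_0^\infty 1\{Z_i(t)=Z_j(t)=0\}\,dY_i(t)=0\qquad\text{for } i\ne j.
\end{equation}
So $Y_i$ is carried by the times at which $Z$ is in $S_i^\circ=\{z\in S_i: z_j>0\text{ for all }j\ne i\}$. Third, the set of times at which $Z$ is on the boundary of $S$ has Lebesgue measure zero. This follows from the occupation times formula, since $Z_i$ has quadratic variation $\Sigma_{ii}t$.

For $f\in C^2(\RR^d)$, set
\[
\cL f=\theta\cdot\nabla f+\tfrac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_jf,\qquad D_if=R^i\cdot\nabla f.
\]
We call $V$ \emph{admissible} if it is given as $V=V_1\wedge V_2$ with $V_1,V_2\in C^2(\RR^d)$. We say that $V_1$ is \emph{active} at $z$ if $V_1(z)\le V_2(z)$, and that $V_2$ is active otherwise. By $\nabla V$, $\cL V$ and $D_iV$, we mean the values for the active function. Adding a $C^2$ function to $V$ preserves admissibility and does not change which function is active. Throughout, $C$ denotes a finite constant that may change from line to line.

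\begin{lem}\label{ito}
If $V$ is admissible, then
\begin{equation}\label{itoineq}
V(Z(t))\le V(Z(0))+\int_0^t\cL V(Z)\,ds+\sum_{i=1}^d\int_0^t1\{Z\in S_i^\circ\}D_iV(Z)\,dY_i+M(t),
\end{equation}
where $M(t)=\int_0^t\nabla V(Z)\cdot dB$. Equality holds when $V\in C^2(\RR^d)$.
\end{lem}

\begin{proof}
Put $X_k=V_k(Z)$, so that $V(Z)=X_1-(X_1-X_2)_+$. Tanaka's formula \cite[Chapter VI]{RY} gives
\[
dV(Z)=1\{X_1\le X_2\}\,dX_1+1\{X_1>X_2\}\,dX_2-\tfrac12\,dL,
\]
where the local time $L$ is nondecreasing. Now apply It\^o's formula to $X_1$ and $X_2$, and use (\ref{corner}).
\end{proof}

The process $M$ is a martingale when stopped on the exit of $Z$ from a bounded set. We use this localization whenever we take expectations in (\ref{itoineq}). The next proposition is a form of Foster's criterion; a version for smooth $V$ underlies the proof of Theorem \ref{thmDW} in \cite{DW}.

\begin{prop}\label{foster}
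Assume that some vector $w$ with positive entries satisfies $w\cdot R^i>0$ for all $i$. Suppose that $V$ is admissible and nonnegative on $S$, and that, for some $c>0$ and outside a bounded set,
\begin{equation}\label{fostercond}
\cL V\le-c\ \text{ on } S,\qquad D_iV\le0\ \text{ on } S_i^\circ,\quad i=1,\ldots,d.
\end{equation}
Then $Z(\cdot)$ is positive recurrent.
\end{prop}

\begin{proof}
The function $f(z)=e^{-w\cdot z}$ satisfies $D_if=-(w\cdot R^i)f<0$, and $\cL f\to0$ as $|z|\to\infty$ in $S$. Also, $D_iV$ and $\cL V$ are bounded on bounded sets. So, for large $K$, the function $\tilde V=V+Kf$ satisfies $D_i\tilde V\le0$ on all of $S_i^\circ$, and $\cL\tilde V\le-c/2+C1_H$ for some compact $H\subset S$. Let $U$ be an open neighborhood of the origin in $S$, and let $\tau$ be its hitting time. By Lemma \ref{ito}, localization and monotone convergence,
\begin{equation}\label{occ}
\tfrac c2E_z[\tau]\le\tilde V(z)+CE_z\Big[\int_0^\tau1_H(Z(s))\,ds\Big].
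\end{equation}

We claim that there are $T,q>0$ with $P_z(\tau\le T)\ge q$ for all $z\in H$. Given $z$, choose $t$ so that $Z(t)$ is $P_z$-almost surely in the interior of $S$. From an interior point, $Z$ moves as a nondegenerate Brownian motion with drift until it meets the boundary, so it has positive probability of being in $U$ one unit of time later. Hence $P_z(Z(t+1)\in U)>0$. For fixed $t$, this probability is lower semicontinuous in $z$, and the claim follows from the compactness of $H$.

Let $\rho_1$ be the hitting time of $H$, and let $\rho_{n+1}$ be the first time in $H$ at or after $\rho_n+T$. The strong Markov property gives $P_z(\rho_n<\tau)\le(1-q)^{n-1}$. The expectation on the right side of (\ref{occ}) is therefore at most $T/q$, and so $E_z[\tau]<\infty$.
\end{proof}

\section{Main steps of the proof of Theorem \ref{thm4}}

In Sections 3--5, $\theta$ and $R$ are as in (\ref{data4}). The Lyapunov function will be a sum of three terms. The first has negative drift everywhere and has the required boundary behavior except on $S_1$.

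\begin{prop}\label{propW}
There is a function $W\in C^2(\RR^4)$, nonnegative on $S$, with $\cL W\le-\frac13$ on $S$ and $D_1W\le13$ on $S_1$, such that, outside a bounded set,
\[
D_iW\le-\tfrac1{200}\quad\text{on } S_i,\qquad i=2,3,4.
\]
\end{prop}

The second term compensates for reflection on $S_1$, at the price of an error on $S_4$. This is the only place where $\kappa(\Sigma)>0$ is used.

\begin{prop}\label{propPhi}
Suppose that $\kappa(\Sigma)>0$. There is an admissible function $\Phi$, nonnegative on $S$, with $\cL\Phi\le0$ on $S$ and
\[
D_1\Phi\le-1\ \text{ on } S_1,\qquad D_2\Phi\le0\ \text{ on } S_2,\qquad D_3\Phi\le0\ \text{ on } S_3.
\]
Moreover, $|D_4\Phi|\le C(1+z_2+z_3)^2$ on $S$, and $D_4\Phi\to0$ as $z_1\to\infty$, uniformly on subsets of $S$ where $z_2+z_3$ is bounded.
\end{prop}

The third term absorbs this error.

\begin{prop}\label{propPsi}
There are $\gamma>0$ and a nonnegative function $\Psi\in C^2(\RR^4)$ with $\cL\Psi\le0$ on $S$ and
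\[
D_1\Psi\le0\ \text{on } S_1,\quad D_2\Psi=0\ \text{on } S_2,\quad D_3\Psi\le4\ \text{on } S_3,\quad D_4\Psi\le-e^{\gamma(z_2+z_3)}\ \text{on } S_4.
\]
\end{prop}

The last proposition is the other direction of the theorem.

\begin{prop}\label{propnull}
If $\kappa(\Sigma)\le0$, then $Z(\cdot)$ is not positive recurrent.
\end{prop}

\subsection*{Demonstration of Theorem \ref{thm4}}

The divergent path was given in Section 1. By Proposition \ref{propnull}, it remains to show positive recurrence when $\kappa(\Sigma)>0$. We apply Proposition \ref{foster} with $w=(1,1,2,5)^T$, for which $w^TR=(23,2,1,1)$, and with
\[
V=W+13\Phi+\tfrac1{1000}\Psi.
\]
By Propositions \ref{propW}--\ref{propPsi}, $\cL V\le-\frac13$ on $S$ and $D_1V\le0$ on $S_1$. Outside a bounded set, $D_2V\le-\frac1{200}$ on $S_2$, $D_3V\le-\frac1{200}+\frac4{1000}<0$ on $S_3$, and
\begin{equation}\label{D4V}
D_4V\le-\tfrac1{200}+13D_4\Phi-\tfrac1{1000}e^{\gamma(z_2+z_3)}\qquad\text{on } S_4.
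\end{equation}
Since $|D_4\Phi|\le C(1+z_2+z_3)^2$, there is an $r$ such that the last two terms in (\ref{D4V}) have nonpositive sum when $z_2+z_3\ge r$. On the part of $S_4$ where $z_2+z_3\le r$, large $|z|$ means large $z_1$, and then $13D_4\Phi\le\frac1{200}$. So (\ref{fostercond}) holds, and $Z(\cdot)$ is positive recurrent. \qed

\subsection*{Demonstration of Corollary \ref{cor}}

For $d\ge5$, apply Theorem \ref{thm5}. For $d=4$, let $\Delta=\operatorname{diag}(1,\epsilon,\epsilon,1)$. As $\epsilon\downarrow0$, $\kappa(\Delta\Sigma\Delta)\to4\Sigma_{11}>0$. So, for small $\epsilon$, the SRBM $Z(\cdot)$ with data $(\theta,\Delta\Sigma\Delta,R)$ is positive recurrent. Then $\Delta^{-1}Z(\cdot)$ is a positive recurrent SRBM with data $(\Delta^{-1}\theta,\Sigma,\Delta^{-1}R)$. If $(u,v)$ solves (\ref{lcp}) for $(\theta,R)$, then $(u,\Delta^{-1}v)$ solves it for the new data, so there is a divergent linear fluid path. \qed

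\section{Demonstration of Propositions \ref{propW}, \ref{propPhi} and \ref{propPsi}}

All three functions are built from linear forms. The following table defines the forms we need and lists their values at $\theta$ and at the columns of $R$.
\begin{equation}\label{table}
\begin{array}{l|r|rrrr}
 &\theta&R^1&R^2&R^3&R^4\\ \hline
z_1&-1&1&1&1&-4\\
z_2&2&-2&1&-2&0\\
z_4&-1&4&0&0&1\\
\xi=z_2+2z_1&0&0&3&0&-8\\
\eta=z_3-2z_1&0&0&-2&-1&8\\
g_+=2z_3+z_2&-2&2&1&0&0\\
g_-=2z_3-z_2&-6&6&-1&4&0\\
\ell=z_1-z_2-3z_3+4z_4&-1&13&0&0&0\\
w=z_1+z_2+2z_3+5z_4&-8&23&2&1&1
\end{array}
\end{equation}
We identify a linear form with its coefficient vector and write $\langle a,b\rangle=a^T\Sigma b$. Since $4\xi+3\eta=2z_1+4z_2+3z_3$, definition (\ref{kappa}) says that
\begin{equation}\label{kappa2}
\langle\eta,4\xi+3\eta\rangle=-\kappa(\Sigma).
\end{equation}
Also, $\cL e^{\gamma a}=\big(\gamma a(\theta)+\frac12\gamma^2\langle a,a\rangle\big)e^{\gamma a}$, and so
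\begin{equation}\label{expo}
\cL e^{\gamma a}\le0\quad\text{for small }\gamma>0,\text{ whenever } a(\theta)<0.
\end{equation}

For $W$, we smooth a maximum of linear forms by taking the logarithm of a sum of exponentials. This is a standard device; see, e.g., \cite{BB} for its use with SRBMs.

\begin{proof}[Proof of Proposition \ref{propW}]
Set
\[
\Xi=e^{\gamma\ell}+e^{\gamma z_4}+e^{\gamma g_+}+e^{\gamma g_-},\qquad W_0=\gamma^{-1}\log\Xi.
\]
On $S$, we have $z_1\le\ell+\frac32g_+$ and $z_2+z_3\le g_+$. Hence
\[
W_0\ge\max(\ell,z_4,g_+)\ge|z|/5,
\]
and in particular $\Xi\to\infty$ as $|z|\to\infty$.

The gradient of $W_0$ is a convex combination of the forms $\ell,z_4,g_+,g_-$, and its second derivatives are bounded by $C\gamma$, with $C$ independent of $\gamma$. By (\ref{table}), $D_1W_0\le13$, and $\cL W_0\le-1+C\gamma\le-\frac12$ for small $\gamma$. On $S_2$, $g_+=g_-$, so $D_2W_0=0$. On $S_3$, $g_-\le0$, so $D_3W_0\le4/\Xi$. On $S_4$, $D_4W_0=1/\Xi$. The last row of (\ref{table}), together with $w(z)\le5|z|$, now shows that $W=W_0-\frac1{100}w$ has the stated properties.
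\end{proof}

The function $\Phi$ is the minimum of a quadratic, which accounts for the divergent phase, and an exponential, which takes over once that phase has ended. We tilt the side $\eta=0$ of the quadrant slightly, so that the change from one to the other occurs well away from $S_1$.

\begin{proof}[Proof of Proposition \ref{propPhi}]
For $\epsilon\in(0,\frac12)$, let $\eta_\epsilon=\eta+\epsilon\xi$ and $k=6/(2-3\epsilon)$. By (\ref{kappa2}), we can fix $\epsilon$ so small that
\begin{equation}\label{kappaeps}
\langle\eta_\epsilon,4\xi+k\eta_\epsilon\rangle\le-\tfrac12\kappa(\Sigma).
\end{equation}
Put
\[
\lambda=\eta_\epsilon-\tfrac\epsilon2z_2=z_3+\tfrac\epsilon2z_2-2(1-\epsilon)z_1.
\]
By (\ref{table}),
\begin{gather}
\eta_\epsilon(\theta)=\eta_\epsilon(R^1)=0,\qquad\eta_\epsilon(R^2)=-(2-3\epsilon),\qquad\eta_\epsilon(R^3)=-1,\label{etavals}\\
\lambda(\theta)=-\epsilon<0,\qquad\lambda(R^2)=-2+\tfrac52\epsilon<0,\qquad\lambda(R^3)=-1+\epsilon<0.\label{lamvals}
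\end{gather}
Using (\ref{expo}), fix $\gamma>0$ with $\cL e^{\gamma\lambda}\le0$. Fix $\beta\in(0,1)$ with $\beta(1+\frac12\Sigma_{11})\le\frac12\kappa(\Sigma)$, and a smooth function $\varphi\ge0$ on $\RR$ with $\varphi(s)=s$ for $s\ge1$. For a constant $x>1$ to be chosen below, let $p=\eta_\epsilon+x$ and
\[
\Phi_1=\varphi(p)\big(4\xi+k\varphi(p)\big)+1+\beta e^{-z_1},\qquad
\Phi_2=\tfrac12e^{\gamma(\lambda+x-1)}.
\]
We will show that $\Phi=\beta^{-1}(\Phi_1\wedge\Phi_2)$ has the stated properties. Note that $\xi\ge0$, and so $\Phi_1\ge1$, on $S$.

We first determine where the two functions are active. On $S$, $\lambda+x\le p$. So, where $p\le1$, we have $\Phi_2\le\frac12<\Phi_1$ and $\Phi_2$ is active. On $S_1$, put $s=x+z_2+z_3$. There, $1<p\le s$ and $\xi\le s$, and $k\le12$, so
\[
\Phi_1\le18s^2,\qquad\Phi_2\ge\tfrac12e^{\gamma(\epsilon s/2-1)}.
\]
Since $s\ge x$, we can fix $x$ so large that $\Phi_1$ is active on all of $S_1$.

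Where $\Phi_1$ is active, $p>1$, and so locally $\Phi_1=p(4\xi+kp)+1+\beta e^{-z_1}$. By (\ref{table}), (\ref{kappaeps}), (\ref{etavals}) and $2k(2-3\epsilon)=12$,
\begin{align*}
\cL\Phi_1&=\langle\eta_\epsilon,4\xi+k\eta_\epsilon\rangle+\beta(1+\tfrac12\Sigma_{11})e^{-z_1}\le0,\\
D_1\Phi_1&=-\beta e^{-z_1},\\
D_2\Phi_1&=-(2-3\epsilon)(4\xi+2kp)+12p-\beta e^{-z_1}=-4(2-3\epsilon)\xi-\beta e^{-z_1}\le0,\\
D_3\Phi_1&=-(4\xi+2kp)-\beta e^{-z_1}\le0.
\end{align*}
In particular, $D_1\Phi=-1$ on $S_1$. By (\ref{lamvals}) and the choice of $\gamma$, $\cL\Phi_2$, $D_2\Phi_2$ and $D_3\Phi_2$ are nonpositive everywhere. This proves all of the assertions except those on $D_4\Phi$.

For these, note that $|D_4\Phi_2|\le C\Phi_2$. Where $p\le1$, it follows that $|D_4\Phi|\le C\Phi_2\le C$. Where $p>1$, we have $z_1\le z_2+z_3+x$, so both $\Phi_1$ and $|D_4\Phi_1|$ are at most $C(1+z_2+z_3)^2$. The same bound holds for $|D_4\Phi_2|$ at points of this region where $\Phi_2$ is active, because $\Phi_2<\Phi_1$ there. Finally, if $z_2+z_3$ is bounded and $z_1\to\infty$, then eventually $p\le1$, and $\Phi_2\to0$ uniformly. So $D_4\Phi\to0$.
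\end{proof}

\begin{proof}[Proof of Proposition \ref{propPsi}]
Let $h_\pm=e^{\gamma(g_\pm-z_4)}$ and $\Psi=(h_++h_-)/\gamma$. The forms $g_+-z_4$ and $g_--z_4$ take the values $-1$ and $-5$ at $\theta$, so $\cL\Psi\le0$ for small $\gamma$, by (\ref{expo}). By (\ref{table}),
\[
D_1\Psi=2(h_--h_+),\quad D_2\Psi=h_+-h_-,\quad D_3\Psi=4h_-,\quad D_4\Psi=-h_+-h_-.
\]
It remains to note that $h_-\le h_+$ on $S$, with equality on $S_2$; that $h_-\le1$ on $S_3$; and that $h_+\ge e^{\gamma(z_2+z_3)}$ on $S_4$.
\end{proof}

\section{Demonstration of Proposition \ref{propnull}}

We apply optional sampling to the quadratic from the sketch in Section 1. Reflection on $S_2$ takes place at $\xi=2z_1$ rather than at $\xi=0$, which produces an error term. The following lemma controls this term well enough to include the critical case $\kappa(\Sigma)=0$.

\begin{lem}\label{lemerr}
Suppose that $Z_1(0)=Z_2(0)=0$, and that $\sigma$ is a finite stopping time with $Y_3(\sigma)=Y_4(\sigma)=0$. Then, for a constant $C$ depending only on $\Sigma$,
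\[
E\Big[\int_0^\sigma Z_1\,dY_2\Big]\le C\big(1+E[Y_2(\sigma)]\big).
\]
\end{lem}

\begin{proof}
The form $a=z_1-2z_2$ has $a(\theta)=-5$, $a(R^1)=5$ and $a(R^2)=-1$. Fix $\gamma>0$ with $\cL e^{\gamma a}\le0$, and set
\[
h=e^{\gamma a}+5\gamma e^{-2\gamma\xi-z_1}-Ke^{-2\gamma\xi}.
\]
On $S$, $\cL$ applied to the second term is at most $Ce^{-2\gamma\xi}$. Applied to the third term, it equals $-2\gamma^2\langle\xi,\xi\rangle Ke^{-2\gamma\xi}$. We can therefore fix $K>0$ so that $\cL h\le0$ on $S$. By (\ref{table}),
\begin{align*}
D_1h&=5\gamma e^{-2\gamma z_2}-5\gamma e^{-2\gamma z_2}=0&&\text{on } S_1,\\
D_2h&\le-\gamma e^{\gamma z_1}+6\gamma K\le-\gamma^2z_1+6\gamma K&&\text{on } S_2.
\end{align*}
Also, $h\ge-K$ on $S$, and $h(Z(0))=1+5\gamma-K$. Lemma \ref{ito}, localization and monotone convergence give
\[
\gamma^2E\Big[\int_0^\sigma Z_1\,dY_2\Big]\le1+5\gamma+6\gamma KE[Y_2(\sigma)].\qedhere
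\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propnull}]
Suppose that $\kappa(\Sigma)\le0$ and that $Z(\cdot)$ is positive recurrent. Let $Z(0)=(0,0,x+1,n)^T$, where $x\ge1$ and $n>2x+1$. Put $p=\eta-1$ and
\[
\sigma=\inf\{t:p(Z(t))=0\text{ or }Z_4(t)=1\}.
\]
In this proof, the constants $C$ do not depend on $x$ or $n$. On $[0,\sigma]$, we have $Z_3\ge\eta(Z)\ge1$ and $Z_4\ge1$. So $Y_3=Y_4=0$ there, and $Z$ does not enter $\{|z|<1\}$ before time $\sigma$. Positive recurrence therefore gives $E[\sigma]<\infty$.

By (\ref{srbm}) and (\ref{table}), for $t\le\sigma$,
\begin{equation}\label{pxi}
0\le p(Z(t))=x+\eta(B(t))-2Y_2(t),\qquad0\le\xi(Z(t))=\xi(B(t))+3Y_2(t).
\end{equation}
Since $E[\sigma]<\infty$, we have $E[B(\sigma)]=0$ and $E[\sup_{t\le\sigma}|B(t)|^2]<\infty$. The first relation in (\ref{pxi}) then gives $E[Y_2(\sigma)]\le x/2$. The two relations together show that $G=p(4\xi+3p)$ satisfies
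\begin{equation}\label{Gbound}
0\le G(Z(t))\le C\big(x^2+|B(t)|^2\big)\qquad\text{for } t\le\sigma.
\end{equation}

By (\ref{table}) and (\ref{kappa2}), $\cL G=-\kappa(\Sigma)\ge0$, $D_1G=0$, and $D_2G=-8\xi$, which equals $-16z_1$ on $S_2$. We apply Lemma \ref{ito} to $G$, with equality, and remove the localization by (\ref{Gbound}) and dominated convergence. Together with Lemma \ref{lemerr}, this gives
\[
E[G(Z(\sigma))]\ge3x^2-16E\Big[\int_0^\sigma Z_1\,dY_2\Big]\ge3x^2-C(1+x).
\]
We now fix $x$ so large that
\begin{equation}\label{Glower}
E[G(Z(\sigma))]\ge1\qquad\text{for all } n>2x+1.
\end{equation}

On the other hand, $G(Z(\sigma))=0$ unless $Z_4(\sigma)=1$. Let $X(t)=2B_3(t)-B_4(t)-3t$. For $t\le\sigma$, (\ref{srbm}) gives
\[
Z_4(t)-2Z_3(t)=n-2(x+1)-X(t).
\]
So $Z_4(\sigma)=1$ implies $X(\sigma)\ge n-2x-1>0$. In that case, $\sigma\le\rho$, where $\rho=\sup\{t:X(t)\ge0\}$. By (\ref{Gbound}),
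\begin{equation}\label{Gupper}
E[G(Z(\sigma))]\le CE\Big[x^2+\sup_{t\le\rho}|B(t)|^2;\ \sup_{t\ge0}X(t)\ge n-2x-1\Big].
\end{equation}
The process $X$ is a Brownian motion with negative drift, so its supremum is finite and $\rho$ has an exponential tail. By the Cauchy--Schwarz inequality,
\[
E\Big[\sup_{t\le\rho}|B(t)|^2\Big]\le\sum_{j\ge0}C(j+1)P(\rho\ge j)^{1/2}<\infty.
\]
The right side of (\ref{Gupper}) involves only the law of $B$, and so it tends to $0$ as $n\to\infty$. This contradicts (\ref{Glower}).
\end{proof}

\section{Demonstration of Theorem \ref{thm5}}

Here the Lyapunov function is homogeneous of degree $4$, so $\Sigma$ affects only lower order terms. We call a pair $(i,k)$, with $1\le i\le d$ and $k\in\{1,2\}$, \emph{relevant} unless it is $(1,2)$ or $(2,1)$.

\begin{prop}\label{prop5}
For each $d\ge5$, there are functions $V_1,V_2\in C^2(\RR^d)$, positively homogeneous of degree $4$ and nonnegative on $S$, such that:
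\begin{enumerate}
\item[(a)] in $V_1\wedge V_2$, the function $V_1$ is active on $S_1^\circ$ and $V_2$ is active on $S_2^\circ$;
\item[(b)] $\theta_0\cdot\nabla V_k<0$ on $S\setminus\{0\}$, for $k=1,2$;
\item[(c)] $R_0^i\cdot\nabla V_k<0$ on $S_i\setminus\{0\}$, for each relevant pair $(i,k)$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $d=5$, so that $R_0=\hat R$, and write $D_i=\hat R^i\cdot\nabla$. Set
\[
A=\begin{bmatrix}2&2&2&-3&-3\\-1&-1&0&1&1\\3&-3&0&1&-1\\-1&1&0&0&0\end{bmatrix}.
\]
Then $A\theta_0=0$, and multiplication gives
\begin{equation}\label{AAR}
A\hat R=\begin{bmatrix}3&3&4&-4&-4\\1&1&10&-7&-7\\7&-7&0&7&-7\\8&-8&0&21&-21\end{bmatrix},\qquad
A^TA\hat R=\begin{bmatrix}18&-8&-2&-1&-1\\-8&18&-2&-1&-1\\6&6&8&-8&-8\\-1&-15&-2&12&-2\\-15&-1&-2&-2&12\end{bmatrix}.
\end{equation}
Let $m_1=z_3-z_2$ and $m_2=z_3-z_1$. With $\|\cdot\|$ denoting the Euclidean norm, define
\[
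V_k=\|Az\|^4+K\big((m_k)_+\big)^4+\epsilon(z_1+\cdots+z_5)^4,\qquad k=1,2,
\]
where $K,\epsilon>0$ will be chosen below.

On $S_1^\circ$, we have $m_1<m_2=z_3$ and $z_3>0$, so $V_1<V_2$. In the same way, $V_2<V_1$ on $S_2^\circ$. This gives (a). Since $A\theta_0=0$ and $m_k(\theta_0)=0$, we have $\theta_0\cdot\nabla V_k=-20\epsilon|z|^3$ on $S$, which gives (b).

For (c), fix a relevant pair $(i,k)$ and a point $z\in S_i\setminus\{0\}$. Suppose first that $m_k(z)>0$. Then $i\ne3$. From (\ref{data5}), $m_1(\hat R^1)=m_2(\hat R^2)=-1$, and $m_k(\hat R^i)\in\{-2,-23\}$ for $i=4,5$. So
\[
D_i\big((m_k)_+\big)^4<0\qquad\text{at } z.
\]
Suppose next that $m_k(z)\le0$. Then this derivative vanishes at $z$, and we claim that $D_i\|Az\|^4<0$ there. We have
\[
D_i\|Az\|^4=4\|Az\|^2\,\big(z\cdot A^TA\hat R^i\big).
\]
It suffices to show that $z\cdot A^TA\hat R^i<0$, since this also forces $Az\ne0$. For $i=3,4,5$, this holds because $z_i=0$ and the off-diagonal entries in these columns of $A^TA\hat R$ are negative. For $i=1$, we have $k=1$, so $z_1=0$ and $z_3\le z_2$. Hence $(z_2,z_4,z_5)\ne0$ and
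\[
z\cdot A^TA\hat R^1=-8z_2+6z_3-z_4-15z_5\le-2z_2-z_4-15z_5<0.
\]
The case $i=2$ is the same, with the indices $1,2$ and the indices $4,5$ interchanged.

Thus, on the compact set $S_i\cap\{|z|=1\}$, the continuous function $D_i((m_k)_+)^4$ is nonpositive, and $D_i\|Az\|^4$ is negative wherever the former vanishes. For large $K$, it follows that $D_i\|Az\|^4+KD_i((m_k)_+)^4$ is negative on this set, for all relevant pairs. For small $\epsilon$, so is $D_iV_k$. Homogeneity now gives (c).

For $d>5$, let $\hat V_k$ denote the five-dimensional functions just constructed, and set
\[
V_k=\hat V_k(z_1,\ldots,z_5)+\sum_{j=6}^dz_j^4-\epsilon'(z_1+\cdots+z_d)^4.
\]
Property (a) is unaffected. For $\epsilon'=0$, the functions are positive on $S\setminus\{0\}$, (b) holds, and (c) holds with weak inequality. For small $\epsilon'>0$, positivity and (b) persist by compactness. The inequality in (c) becomes strict, since the columns of $R_0$ have positive sums.
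\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
The matrix $R_0$ is nonnegative with positive diagonal. So it is completely-$S$ and has positive column sums, and both properties persist under small perturbations.

For $(\theta_0,R_0)$, a solution of (\ref{lcp}) is
\[
u=\big(\tfrac1{32},\tfrac1{32},0,0,0,1,\ldots,1\big)^T,\qquad v=\tfrac1{32}(0,0,6,1,1,0,\ldots,0)^T.
\]
It is divergent and nondegenerate. The principal submatrix of $R_0$ on the support $J$ of $u$ has determinant $12^2-20^2\ne0$. So, for $(\theta,R)$ near $(\theta_0,R_0)$, the equations $(\theta+Ru)_j=0$, $j\in J$, have a solution supported on $J$ that is close to the one above. This is again a divergent nondegenerate solution of (\ref{lcp}).

By homogeneity, (b) and (c) of Proposition \ref{prop5} are finitely many strict inequalities on compact subsets of $\{|z|=1\}$. They therefore hold, with the same $V_1$ and $V_2$, for all $(\theta,R)$ in a neighborhood of $(\theta_0,R_0)$. Fix such a pair and any $\Sigma$, and let $V=V_1\wedge V_2$. By (b) and homogeneity, $\cL V\le-c|z|^3+C|z|^2$ on $S$, for some $c>0$. By (a) and (c), $D_iV\le0$ on $S_i^\circ$ for every $i$. Proposition \ref{foster}, with $w=(1,\ldots,1)^T$, shows that the SRBM is positive recurrent.
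\end{proof}

\end{document}
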